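\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainth}{Theorem}
\newtheorem*{theoNoNum}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{One-dimensional quasicrystals at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
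The potentials which freeze on the Thue--Morse subshift give infinite energy to a single wrong letter. We prove that Thue--Morse order also exists in a genuine spin chain, where it has to survive thermal noise. The chain is explicit and translation invariant. It has two- and four-spin couplings, whose total strength beyond distance $r$ is $O(r^{-\alpha})$. For every $\alpha\in(0,1)$ and at every low temperature, each Thue--Morse sequence is shadowed by a Gibbs state. The equilibrium state is unique, its tail is exactly the Thue--Morse system, and its diffraction is mostly singular continuous. These properties persist under small perturbations. The threshold $\alpha=1$ is optimal. A similar result holds for every primitive aperiodic substitution once the spins carry a finite label.
\end{abstract}

\section{Introduction}

Let $\sigma$ be the shift on a finite alphabet and $V$ a continuous potential. The equilibrium states at inverse temperature $\beta$ are the invariant probabilities which attain
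$$P(\beta)=\sup_\mu\Big\{h_\mu+\beta\int V\,d\mu\Big\}.$$
Can such a state be a quasicrystal while $\beta$ is finite? Bruin and Leplaideur \cite{BL1,BL2} took this question from van Enter and his coauthors \cite{EM,EMZ}. Following Hofbauer \cite{Ho}, they considered $V(x)=-n^{-\alpha}$, where $n$ is the length of the longest prefix of $x$ in the language of a substitution. For the Thue--Morse substitution and the critical exponent $\alpha=1$, B\'edaride, Cassaigne, Hubert and Leplaideur \cite{BCHL} proved that the system freezes: for large $\beta$, the equilibrium state is the Thue--Morse measure itself.

These potentials are not interactions in the sense of statistical mechanics. They charge about $n^{-1-\alpha}$ for each forbidden factor of length $n$. One wrong letter spoils about $n$ such factors, so it costs infinite energy when $\alpha\le1$. Chazottes, Kucherenko and Quas \cite{CKQ} showed that freezing is incompatible with summability of the interaction. In a physical chain, defects of every size occur with positive density at every temperature. The physical question is whether aperiodic order survives them, and for which range of forces.

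We answer it with the following chain of spins $x_i=\pm1$. Put $u^k_i=\frac12(1+x_ix_{i+2^k})\in\{0,1\}$ and
\begin{equation}\label{eq-checks}
\varphi_k(x)=u^k_0u^k_{2^k}+u^k_0u^k_{3\cdot2^k}+2^{-k}\sum_{0<h<2^k}(u^k_h-u^k_0)(u^k_h-u^k_{2^k}).
\end{equation}
Each product in \eqref{eq-checks} equals $0$ or $1$. The potential and the formal Hamiltonian are
\begin{equation}\label{eq-model}
V_\alpha=-\sum_{k\ge0}2^{-\alpha k}\varphi_k,\qquad H=\sum_{k\ge0}2^{-\alpha k}\sum_{i\in\Z}\varphi_k\circ\sigma^i .
\end{equation}
After expansion, $H$ contains only two- and four-spin couplings. Those which involve a given site and have range at least $r$ add up to $O(r^{-\alpha})$, as in Dyson's ferromagnet \cite{Dy} with couplings $r^{-1-\alpha}$. Informally, our first result reads as follows.

\begin{theoNoNum}
Let $0<\alpha<1$. At every low temperature, $V_\alpha$ has a unique equilibrium state. Its pure phases are small random perturbations of the Thue--Morse sequences, one for each sequence. The same holds for all nearby interactions.
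\end{theoNoNum}

For $\alpha>1$, no interaction with this decay has more than one Gibbs state. Aperiodic order in dimension one therefore has the same threshold exponent as ferromagnetism. We do not settle the borderline case $\alpha=1$, see Remark \ref{rem-border}.

\medskip
{\bf Related works.} The first two terms of \eqref{eq-checks} come from Gardner, Mi\k{e}kisz, Radin and van Enter \cite{GMRE}, who obtained Thue--Morse ground states. Van Enter and Mi\k{e}kisz \cite{EM}, and van Enter and Zegarli\'nski \cite{EZ} for pair interactions, proved that some summable one-dimensional interactions have non-periodic Gibbs states. They use Israel's convexity method, which neither exhibits the interaction nor gives a rate of decay. Explicit examples are known in dimension three \cite{EMZ} and, with finite range, in dimension four \cite{MT}. Both stabilize an aperiodic pattern by stacking copies of it along two extra directions. In dimension one, G\l odkowski and Mi\k{e}kisz \cite{GM} showed that for faster decay even the ground states are unstable. As far as we know, \eqref{eq-model} is the first explicit summable chain proved to have aperiodic order at positive temperature. It is also a turbulent crystal in the sense of Ruelle \cite{Ru82}, since translations act on its pure phases with a continuous spectral component. For recent work on freezing itself, see \cite{CKQ,JLS}.

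Our proof is a Peierls argument, in the tradition of Pirogov--Sinai theory \cite{Si} and of the multiscale contours of Fr\"ohlich and Spencer \cite{FS}. Here there are uncountably many ground states, and no symmetry exchanges them. We replace the symmetry by a cut and paste operation which carries the thermal noise from one ground state to another. Contours are made of \emph{accidents}, a version of the notion in \cite{BL1,BCHL} which tolerates errors.

\subsection{Background}

We refer to \cite{Ge} for Gibbs states and to \cite{Qu} for substitutions.

Let $\CA$ be a finite alphabet and $\Omega=\CA^\Z$. An \emph{interaction} is a translation invariant family $\Phi=(\Phi_X)$, indexed by the finite non-empty sets $X\subset\Z$, where $\Phi_X:\Omega\to\mathbb R$ depends only on the letters in $X$. Let $\spn X=\max X-\min X+1$, and let $\osc_i\Phi_X$ be the largest change in $\Phi_X$ caused by changing the letter at $i$. We measure decay by
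$$\|\Phi\|_\alpha=\sup_{r\ge1}\ r^\alpha\sum_{X\ni0,\ \spn X\ge r}\osc_0\Phi_X .$$
Assume that this is finite for some $\alpha>0$. If $x$ and $y$ differ at finitely many sites, then $H(x|y)=\sum_X(\Phi_X(x)-\Phi_X(y))$ converges absolutely. For a finite set $\Lambda$, let $\mu^y_\Lambda$ be the probability proportional to $e^{-\beta H(x|y)}$ on
$$\Omega^y_\Lambda=\{x:\ x=y\text{ outside }\Lambda\}.$$
A \emph{Gibbs state} is a probability on $\Omega$ which has the $\mu^y_\Lambda$ as conditional measures. It is \emph{periodic} if some positive power of $\sigma$ preserves it.

We use the following standard facts. Limits of $\mu^y_\Lambda$ as $\Lambda\uparrow\Z$ are Gibbs states, and invariant Gibbs states exist. A Gibbs state is extremal if and only if its tail $\sigma$-algebra is trivial. Its conditional measures given a tail measurable map are Gibbs states, and so are the ergodic components of an invariant Gibbs state. If $\sum_{X\ni0}\|\Phi_X\|_\infty<\infty$, the invariant Gibbs states are the equilibrium states of $V=-\sum_{\min X=0}\Phi_X$.

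Let $\K\subset\Omega$ be a subshift in which every letter occurs. Its factors are called \emph{legal} words, and $p(n)$ is the number of legal words of length $n$. A primitive substitution $\theta$ defines a minimal, uniquely ergodic subshift $\K_\theta$. We call $\theta$ \emph{aperiodic} if $\K_\theta$ is infinite. Let $\lambda$ be the Perron eigenvalue of its matrix and $\lambda_2$ the next eigenvalue in modulus. Set
$$\gamma(\theta)=\frac{\log\max(1,|\lambda_2|)}{\log\lambda}\in[0,1).$$
The Thue--Morse substitution is $+\mapsto+-$, $-\mapsto-+$. Its subshift is denoted by $\TM$ and its invariant measure by $\mu_{\TM}$. It has $\gamma=0$, as does the Fibonacci substitution.

\subsection{Main results}

Let $\Phi^\alpha$ be the interaction defined by \eqref{eq-model}.

\begin{mainth}\label{thm-tm}
Let $0<\alpha<1$. There are $c,\beta_0>0$ such that $\Phi^\alpha$ has the following properties for all $\beta\ge\beta_0$.
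\begin{enumerate}
\item For every $y\in\TM$ there is a Gibbs state $\mu^y$ with $\mu^y(x_i\ne y_i)\le e^{-c\beta}$ for all $i\in\Z$.
\item There is exactly one invariant Gibbs state $\mu_\beta$. Its tail $\sigma$-algebra is generated, modulo null sets, by a factor map $Y$ onto $(\TM,\mu_{\TM})$, and $\mu_\beta(x_0\ne Y(x)_0)\le e^{-c\beta}$. No extremal Gibbs state is periodic.
\item The diffraction measure, that is the spectral measure of $x_0$ under $\mu_\beta$, has a singular continuous part of mass at least $1-4e^{-c\beta}$.
\end{enumerate}
The same holds for $\Phi^\alpha+\Psi$ whenever $\|\Psi\|_\alpha\le c$ and $\sum_{X\ni0}|X|\,\|\Psi_X\|_\infty\le1$.

If $\alpha>1$, every interaction with $\|\Phi\|_\alpha<\infty$ has a unique Gibbs state at every $\beta$.
\end{mainth}

The last assertion is classical \cite{Ru68}. The perturbation $\Psi$ needs no symmetry, and may for instance contain a magnetic field.

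Theorem \ref{thm-tm} comes from a general criterion, which uses three notions.

\begin{definition}\label{def-ec}
The subshift $\K$ is \emph{error-correcting} if there is $\eta\in(0,1]$ such that any $y,y'\in\K$ with $y_0\ne y'_0$ differ at $\eta n$ or more sites of $[-n,n]$, for every $n\ge1$.
\end{definition}

\begin{definition}\label{def-diss}
Let $G$ be a group of permutations of $\CA$, possibly trivial, which preserves $\K$. We call $\K$ \emph{$(\alpha,G)$-dissectible} if there is $C$ with the following property. Any two legal words of the same length $n$ can be cut into pieces $v_1,\dots,v_m$ and $v'_1,\dots,v'_m$, numbered in any order, such that $\sum_j|v_j|^{1-\alpha}\le Cn^{1-\alpha}$ and, for each $j$, either $v_j'=g_j(v_j)$ with $g_j\in G$, or $v_j$ and $v'_j$ are both single letters.
\end{definition}

For a finite interval $I$, put $d_I(x)=\min_{y\in\K}\#\{i\in I:x_i\ne y_i\}$, and let
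$$\CE(x)=\sum_I|I|^{-2-\alpha}\,d_I(x).$$
Compared with the freezing potentials, the indicator that $x_I$ is forbidden has been replaced by the proportion of wrong letters in $x_I$.

\begin{definition}\label{def-peierls}
An interaction satisfies the \emph{Peierls condition} if there is $c>0$ such that $H(x|y)\ge c\,\CE(x)$ whenever $y\in\K$ and $x$ differs from $y$ at finitely many sites.
\end{definition}

\begin{mainth}\label{thm-general}
Let $0<\alpha<1$. Let $\K$ be error-correcting and $(\alpha,G)$-dissectible, with $p(n)$ bounded by a polynomial. Let $\Phi$ be a $G$-invariant interaction with $\|\Phi\|_\alpha<\infty$ which satisfies the Peierls condition. There are $c,\beta_0>0$ such that the following holds for $\beta\ge\beta_0$.
\begin{enumerate}
\item[(a)] For every $y\in\K$ there is a Gibbs state $\mu^y$ with $\mu^y(x_i\ne y_i)\le e^{-c\beta}$ for all $i$.
\item[(b)] There is a tail measurable map $Y$ with values in $\K$, commuting with $\sigma$, such that for every invariant Gibbs state $\mu$ the map $Y$ is defined $\mu$-almost everywhere and $\mu(x_0\ne Y(x)_0)\le e^{-c\beta}$. If $\K$ has no periodic point, no extremal Gibbs state is periodic.
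\item[(c)] Assume also that $\sum_{X\ni0}|X|\,\|\Phi_X\|_\infty<\infty$. Then an invariant Gibbs state $\mu$ is determined by $Y_*\mu$, and $Y$ generates its tail $\sigma$-algebra modulo null sets.
\end{enumerate}
The constants depend on $\Phi$ only through the Peierls constant and upper bounds for $\|\Phi\|_\alpha$ and, in (c), for the sum. Moreover, the Peierls condition is open for $\|\cdot\|_\alpha$ among $G$-invariant interactions.
\end{mainth}

The Fibonacci subshift is not error-correcting, since two of its points can differ at only two sites. A finite label removes this obstacle for every substitution.

\begin{mainth}\label{thm-subst}
Let $\theta$ be a primitive aperiodic substitution on $\CA$, and let $0<\alpha<1-\gamma(\theta)$. There are a finite set $G$, constants $c,\beta_0>0$ and an interaction on $(\CA\times G)^\Z$ with
$$\sum_{X\ni0,\ \spn X\ge r}\|\Phi_X\|_\infty=O(r^{-\alpha})$$
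such that the following holds for $\beta\ge\beta_0$. For every $y\in\K_\theta$ there is a Gibbs state under which, at each site $i$, the $\CA$-coordinate equals $y_i$ with probability at least $1-e^{-c\beta}$. Every invariant Gibbs state has $\K_\theta$ as a tail measurable factor, and no extremal Gibbs state is periodic. If $\K_\theta$ is error-correcting, $G$ can be taken to be a point.
\end{mainth}

The condition $\gamma<1-\alpha$ says that the energy $n^{1-\alpha}$ of a droplet of length $n$ dominates the fluctuations $n^\gamma$ of pattern counts. It is in the spirit of Luck's criterion \cite{Lu} and of Mi\k{e}kisz's strict boundary condition \cite{Mi}.

\section{More definitions and tools}

\subsection{Boundary conditions}

\begin{lemma}\label{lem-bord}
Let $\Lambda$ be an interval and $b_\Lambda=\|\Phi\|_\alpha\sum_{i\in\Lambda}\dist(i,\Lambda^c)^{-\alpha}$. For all $y,y'\in\Omega$ and every word $w$,
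$$\mu^y_\Lambda(x_\Lambda=w)\le e^{2\beta b_\Lambda}\mu^{y'}_\Lambda(x_\Lambda=w).$$
\end{lemma}

\begin{proof}
Consider the energy difference between two words on $\Lambda$. Only the sets which meet both $\Lambda$ and $\Lambda^c$ feel the boundary condition. Such a set containing $i\in\Lambda$ has span at least $\dist(i,\Lambda^c)$. These sets therefore contribute at most $b_\Lambda$ in absolute value.
\end{proof}

If $\alpha<1$, then $b_\Lambda=O(|\Lambda|^{1-\alpha})$. If $\alpha>1$, then $b_\Lambda$ is bounded, so all Gibbs states are equivalent. Distinct extremal Gibbs states are mutually singular, and the last assertion of Theorem \ref{thm-tm} follows.

\subsection{Tiles and the Thue--Morse substitution}\label{sec-tiles}

Let $\theta$ be primitive and aperiodic. There is $B\ge1$ with $B^{-1}\lambda^k\le|\theta^k(a)|\le B\lambda^k$ for all $k\ge0$ and $a\in\CA$. By Moss\'e's theorem \cite{Mo}, each $y\in\K_\theta$ can be cut in exactly one way into words $\theta^k(v_t)$, $t\in\Z$, with $v\in\K_\theta$. The intervals occupied by these words are the \emph{$k$-tiles} of $y$, and $v_t$ is the \emph{type} of the tile. Each $(k+1)$-tile is a union of $k$-tiles, its children. The theorem also says that the cutting into $1$-tiles is given by a local rule. Iterating this rule gives a constant $\rho$ such that the position and type of the $k$-tile containing $i$ depend only on the letters within distance $\rho\lambda^k$ of $i$.

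For the Thue--Morse substitution, put $\ell=2^k$ and $\tau=\theta^k(+)$. If a $k$-tile of $y\in\TM$ starts at $b$, then for some $v\in\TM$
\begin{equation}\label{eq-product}
y_{b+r+t\ell}=\tau_rv_t\qquad(0\le r<\ell,\ t\in\Z).
\end{equation}
Call $t$ a \emph{double} of $v$ if $v_t=v_{t+1}$. A double straddles two $1$-tiles. So all the doubles of a legal word have the same parity, and this parity locates the $1$-tiles. Every legal word of length five contains a double, because Thue--Morse words are overlap-free.

\begin{lemma}\label{lem-tm-ec}
The subshift $\TM$ is error-correcting, with $\eta=1/12$.
\end{lemma}

\begin{proof}
Let $y_0\ne y'_0$. Suppose that $y$ and $y'$ have their $k$-tiles at the same positions for some $k$ with $2^k\ge n/12$. By \eqref{eq-product} they differ on the whole $k$-tile containing $0$, which is enough.

Otherwise let $k$ be the last level at which the positions agree, so that $2^k<n/12$. The corresponding sequences $v,v'$ have doubles of opposite parities. They thus differ somewhere in any five consecutive positions. Hence $y$ and $y'$ differ on at least one whole tile out of any five consecutive $k$-tiles. This gives at least $(2n-6\cdot2^k)/5\ge n/12$ sites.
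\end{proof}

\begin{lemma}\label{lem-tm-rules}
Every $\varphi_k$ vanishes on $\TM$. Conversely, for every $L$ there is $L'\ge L$ such that $x_{[-L,L]}$ is legal as soon as
\begin{equation}\label{eq-rules}
u^k_iu^k_{i+2^k}=u^k_iu^k_{i+3\cdot2^k}=0
\end{equation}
for all $k\le L'$ and $|i|\le L'$.
\end{lemma}

\begin{proof}
On a point of $\TM$, formula \eqref{eq-product} shows that $u^k$ is constant on each $k$-tile, and equals $1$ exactly when the index $t$ of the tile is a double of $v$. This gives \eqref{eq-rules}. The last term of \eqref{eq-checks} vanishes because $h$ lies in the tile of $0$ or in the tile of $2^k$.

For the converse, by compactness it suffices to show that $x\in\TM$ when \eqref{eq-rules} holds for all $k$ and $i$. The case $k=0$ forbids two doubles at distance $1$ or $3$. The case $k=1$ forbids $x_i=x_{i+2}=x_{i+4}$, so any four consecutive positions include a double. Consecutive doubles are thus at distance $2$ or $4$, and all have the same parity. Hence $x$ is a shift of $\theta(x')$, where $x'_t=x_{e+2t}$ for some $e\in\{0,1\}$. The sequence $x'$ satisfies \eqref{eq-rules} again. By induction, each factor of $x$ occurs in some $\theta^k(ab)$. All words $ab$ of length two are legal, so $x\in\TM$.
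\end{proof}

\subsection{Accidents}\label{sec-acc}

Let $\K$ be error-correcting and put $R=\lceil3/\eta\rceil$. A \emph{dyadic interval} is a set $W=[j2^m,(j+1)2^m)\cap\Z$ with $m\ge0$. Its parent $W^+$ is the dyadic interval of length $2|W|$ which contains it. We write $\wh W$ for $W$ extended by $R|W|$ sites on each side.

The function $d_I$ increases with $I$, and it follows that
\begin{equation}\label{eq-dyadic}
C^{-1}\CE(x)\le\CE^*(x):=\sum_{W\text{ dyadic}}|W|^{-\alpha}d_{\wh W}(x)\le C\,\CE(x).
\end{equation}
Indeed, at most $|W|^2$ intervals start in $W$ and have length in $(|W|/2,|W|]$, and they all lie in $\wh W$. Conversely, extending $\wh W$ by fewer than $|W|$ sites on each side gives $|W|^2$ intervals, and each interval arises in this way for a bounded number of $W$.

For $x\in\Omega$, choose $y^W\in\K$ which realizes $d_{\wh W}(x)$. We break ties by a translation invariant rule which depends only on the word $x_{\wh W}$. The \emph{fit} of $x$ on $W$ is the legal word $w^W=y^W|_W$ if $|W|\ge2$, and the letter $w^W=x_i$ if $W=\{i\}$.

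\begin{definition}
A dyadic interval $W$ is an \emph{accident} of $x$ if $w^W\ne w^{W^+}|_W$. The \emph{size} of a family $\CF$ of dyadic intervals is $\|\CF\|=\sum_{W\in\CF}|W|^{1-\alpha}$.
\end{definition}

Thus an accident is a place where the best explanation of $x$ by a ground state changes from one scale to the next. It is a local event.

\begin{lemma}\label{lem-acc}
\begin{enumerate}
\item[(i)] If $y\in\K$ differs from $x$ at no more than $|W|$ sites of $\wh W$, then $y^W=y$ on $W$.
\item[(ii)] If $W$ is an accident of $x$, then $d_{\wh{W^+}}(x)\ge|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $y$ and $y^W$ differ at no more than $2|W|$ sites of $\wh W$. A difference inside $W$ would force $\eta R|W|\ge3|W|$ of them.

For (ii), suppose $d_{\wh{W^+}}(x)<|W|$. If $|W|=1$, then $x=y^{W^+}$ on $W$. If $|W|\ge2$, apply (i) to $y=y^{W^+}$. In both cases $W$ is not an accident.
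\end{proof}

\section{Main tool of the proof of Theorem \ref{thm-general}}

\subsection{Scheme of the proof}

We assume the hypotheses of Theorem \ref{thm-general}. Our goal is to show that a given family of accidents has probability exponentially small in its size.

We cannot simply overwrite an accident $W$ with a ground state. This would destroy the entropy of the noise in $W$, which is of order $|W|$, for an energy gain of order $|W|^{1-\alpha}$. We rearrange the content of $W$ instead, noise included. The energy then drops, unless there is much noise near the cuts. But noise reveals further accidents, and a larger family is less likely. This lets us argue by downward induction on the family.

\subsection{Removing one accident}

Let $w,w'$ be legal words on an interval $W$, and fix a dissection as in Definition \ref{def-diss}. For a piece of length one, let $g_j$ be any permutation of $\CA$ which sends $v_j$ to $v'_j$.

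Define a bijection $\Pi$ of $\Omega$ as follows. It leaves the letters outside $W$ unchanged. It moves the content of the interval occupied by $v_j$ to the interval occupied by $v'_j$, and applies $g_j$ to it. Let $\pi$ be the underlying permutation of the sites. Then $\Pi$ turns $w$ into $w'$. Moreover $\Pi x$ and $\Pi z$ differ at $\pi(i)$ if and only if $x$ and $z$ differ at $i$.

\begin{lemma}\label{lem-step}
Let $\Phi$ be any $G$-invariant interaction with $\|\Phi\|_\alpha<\infty$. For all $x\in\Omega$,
\begin{equation}\label{eq-step1}
|H(x|\Pi x)|\le C\|\Phi\|_\alpha|W|^{1-\alpha}.
\end{equation}
For each $M\ge1$ there is a function $\omega:\Z\to[0,\infty)$, of total mass at most $C_M|W|^{1-\alpha}$, such that for all $x,z\in\Omega$,
\begin{equation}\label{eq-step2}
|H(x|\Pi x)-H(z|\Pi z)|\le\|\Phi\|_\alpha\Big(2M^{-\alpha}|W|^{1-\alpha}+\sum_{i:\,x_i\ne z_i}\omega(i)\Big).
\end{equation}
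The constants $C$ and $C_M$ do not depend on $W,w,w'$ or $\Phi$.
\end{lemma}

\begin{proof}
Sets disjoint from $W$ do not contribute to $H(x|\Pi x)$. Sets of span larger than $M|W|$ contribute at most $|W|\cdot\|\Phi\|_\alpha(M|W|)^{-\alpha}$ in absolute value.

Finitely many sets remain. If $X$ lies in a piece of $w$ of length at least two, then $\Phi_X(x)=\Phi_{\pi X}(\Pi x)$, and these two terms cancel. Let $\mathcal B$ be the family of remaining sets which lie in no such piece of $w$, and define $\mathcal B'$ likewise for $w'$. What is left of $H(x|\Pi x)$ is
\begin{equation}\label{eq-rest}
\sum_{X\in\mathcal B}\Phi_X(x)-\sum_{X\in\mathcal B'}\Phi_X(\Pi x).
\end{equation}
Put $b(i)=\dist(i,I^c)^{-\alpha}$ if $i$ lies in a piece $I$ of $w$. Put $b(i)=\dist(i,W)^{-\alpha}$ if $0<\dist(i,W)\le M|W|$, and $b(i)=0$ elsewhere. Then
$$\sum_{X\in\mathcal B}\osc_i\Phi_X\le\|\Phi\|_\alpha\, b(i),\qquad \sum_ib(i)\le\frac2{1-\alpha}\Big(\sum_j|v_j|^{1-\alpha}+(M|W|)^{1-\alpha}\Big).$$
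Define $b'$ in the same way from $w'$. Now \eqref{eq-step2} holds with $\omega=b+b'\circ\pi$.

For \eqref{eq-step1}, take $M=1$ and subtract constants so that $\min\Phi_X=0$. Then $|\Phi_X|\le\sum_i\osc_i\Phi_X$, which bounds \eqref{eq-rest} by $\|\Phi\|_\alpha\sum_i(b(i)+b'(i))$.
\end{proof}

\subsection{Contours}

Fix $y\in\K$ and a dyadic interval $\Lambda$ with $|\Lambda|\ge2$. For $x\in\Omega^y_\Lambda$, let $S(x)$ be the set of accidents strictly contained in $\Lambda$. By Lemma \ref{lem-acc}(i), the fit of $x$ on $\Lambda$ is $y_\Lambda$.

\begin{definition}
A \emph{contour} of $x$ is a subset $\Gamma\subset S(x)$, each $W\in\Gamma$ being labelled by its fit $w^W$, with the following property: if $W\in\Gamma$, $W'\in S(x)$ and $W\subset W'$, then $W'\in\Gamma$.
\end{definition}

A contour need not be connected in any sense. Start from $y$ and write the labels of $\Gamma$ on their intervals, in order of decreasing length. Call the result $z^\Gamma$. The fit changes only at accidents. So, just before we write on $W$, this interval carries the legal word $w^{W^+}|_W$. For the same reason:
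\begin{equation}\label{eq-noise}
\text{if }x_i\ne z^\Gamma_i,\text{ then }i\text{ belongs to some }W\in S(x)\setminus\Gamma.
\end{equation}

Now undo the writings in reverse order, each by a map $\Pi$ as above. Let $\Pi^\Gamma=\Pi_m\cdots\Pi_1$ be the composition. It is a bijection of $\Omega^y_\Lambda$, it depends only on $y$ and on the labelled set $\Gamma$, and $\Pi^\Gamma z^\Gamma=y$.

Take $\Gamma=S(x)$, so that $z^\Gamma=x$. Then \eqref{eq-step1}, Lemma \ref{lem-acc}(ii) and \eqref{eq-dyadic} give, for every $G$-invariant interaction $\Psi$,
\begin{equation}\label{eq-open}
|H_\Psi(x|y)|\le C\|\Psi\|_\alpha\|S(x)\|\le C'\|\Psi\|_\alpha\,\CE(x).
\end{equation}
After a shift, any finite perturbation of a point of $\K$ lies in a dyadic interval. So \eqref{eq-open} proves that the Peierls condition is open.

\begin{proposition}\label{prop-energy}
There are $c_0,C_0>0$, independent of $y$ and $\Lambda$, with the following property. To each contour $\Gamma$ corresponds a function $\omega_\Gamma\ge0$ on $\Z$, of total mass at most $C_0\|\Gamma\|$, such that every $x$ having $\Gamma$ as a contour satisfies
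$$H(x|\Pi^\Gamma x)\ge4c_0\|\Gamma\|-\sum_{i:\,x_i\ne z^\Gamma_i}\omega_\Gamma(i).$$
\end{proposition}

\begin{proof}
Write $z=z^\Gamma$ and $D=\{i:x_i\ne z_i\}$. Apply $\Pi_1,\dots,\Pi_m$ successively to $x$ and to $z$. Before step $t$, the two configurations differ exactly on $\pi_{t-1}\cdots\pi_1D$. Summing \eqref{eq-step2} over the steps gives
$$H(x|\Pi^\Gamma x)\ge H(z|y)-2M^{-\alpha}\|\Phi\|_\alpha\|\Gamma\|-\sum_{i\in D}\omega'(i),$$
where $\omega'=\|\Phi\|_\alpha\sum_t\omega_t\circ\pi_{t-1}\cdots\pi_1$ has mass at most $C_M\|\Phi\|_\alpha\|\Gamma\|$.

By the Peierls condition and \eqref{eq-dyadic}, there is $c_1>0$ such that
$$H(z|y)\ge c_1\sum_{W\in\Gamma}|W|^{-\alpha}d_{\wh{W^+}}(z).$$
Each $W\in\Gamma$ is an accident of $x$, so Lemma \ref{lem-acc}(ii) gives $d_{\wh{W^+}}(z)\ge|W|-|D\cap\wh{W^+}|$. Therefore
$$H(z|y)\ge c_1\|\Gamma\|-\sum_{i\in D}\omega''(i),\qquad\omega''=c_1\sum_{W\in\Gamma}|W|^{-\alpha}\mathbf 1_{\wh{W^+}},$$
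and $\omega''$ has mass $c_1(4R+2)\|\Gamma\|$. Choose $M$ with $2M^{-\alpha}\|\Phi\|_\alpha\le c_1/2$. Then take $c_0=c_1/8$ and $\omega_\Gamma=\omega'+\omega''$.
\end{proof}

\subsection{Probability of a contour}

Set
$$\eps=2\sum_{m\ge0}2^mp(2^m)\exp\Big(-\tfrac12c_0\beta\,2^{m(1-\alpha)}\Big).$$
Since $p$ is bounded by a polynomial and $\alpha<1$, we have $\eps\le e^{-c_0\beta/4}$ for large $\beta$. From now on $\beta$ is so large that, in addition, $\eps\le1/(10R)$ and $e^{-c_0\beta}+C_0\eps/c_0\le1$.

\begin{proposition}\label{prop-contour}
For a labelled set $\Gamma$, let $E_\Gamma$ be the event that $\Gamma$ is a contour of $x$. Then
$$\mu^y_\Lambda(E_\Gamma)\le e^{-2c_0\beta\|\Gamma\|}.$$
\end{proposition}

\begin{proof}
There are finitely many dyadic intervals in $\Lambda$. We may therefore assume the bound for all labelled sets with more elements than $\Gamma$. We may also assume that $\Gamma$ and $E_\Gamma$ are non-empty. Let $Z(x)=\sum_{i:\,x_i\ne z^\Gamma_i}\omega_\Gamma(i)$.

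On $E_\Gamma\cap\{Z\le c_0\|\Gamma\|\}$, the injective map $\Pi^\Gamma$ lowers the energy by at least $3c_0\|\Gamma\|$. This event thus has probability at most $e^{-3c_0\beta\|\Gamma\|}$.

Next suppose that $x\in E_\Gamma$ and $x_i\ne z^\Gamma_i$. By \eqref{eq-noise}, there is a largest $W\in S(x)\setminus\Gamma$ which contains $i$. Adding it to $\Gamma$, with its label, gives a larger contour of $x$. For each $m$ there is one dyadic interval of length $2^m$ containing $i$, and it has $p(2^m)$ possible labels. By the induction hypothesis,
$$\mu^y_\Lambda\big(E_\Gamma\cap\{x_i\ne z^\Gamma_i\}\big)\le\eps\,e^{-2c_0\beta\|\Gamma\|}.$$
Markov's inequality now gives
$$\mu^y_\Lambda\big(E_\Gamma\cap\{Z>c_0\|\Gamma\|\}\big)\le\frac{\sum_i\omega_\Gamma(i)}{c_0\|\Gamma\|}\,\eps\,e^{-2c_0\beta\|\Gamma\|}\le\frac{C_0\eps}{c_0}\,e^{-2c_0\beta\|\Gamma\|}.$$
We add the two bounds and use $\|\Gamma\|\ge1$.
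\end{proof}

\begin{corollary}\label{cor-family}
For every family $\CF$ of dyadic intervals, $\mu^y_\Lambda(\CF\subset S(x))\le e^{-c_0\beta\|\CF\|}$.
\end{corollary}

\begin{proof}
If $\CF\subset S(x)$, the elements of $S(x)$ which contain a member of $\CF$ form a contour. Put $a_W=p(|W|)e^{-2c_0\beta|W|^{1-\alpha}}$. Summing Proposition \ref{prop-contour} over all such contours gives at most
$$\prod_{W\in\CF}\Big(a_W\prod_{W'\supsetneq W}(1+a_{W'})\Big)\le\prod_{W\in\CF}\eps e^{\eps}\,e^{-c_0\beta|W|^{1-\alpha}},$$
and $\eps e^\eps\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm-general}}

\subsection{One Gibbs state for each ground state}

Let $x\in\Omega^y_\Lambda$. By \eqref{eq-noise} with $\Gamma=\emptyset$, a site where $x_i\ne y_i$ lies in an element of $S(x)$. Corollary \ref{cor-family} gives $\mu^y_\Lambda(x_i\ne y_i)\le\eps$. By translation invariance, the same bound holds for $\Lambda=[-2^m,2^m)$. Any limit point as $m\to\infty$ is a Gibbs state which satisfies (a).

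\subsection{Invariant Gibbs states}

\begin{lemma}\label{lem-invariant}
Let $\mu$ be an invariant Gibbs state and $\CF$ a finite family of dyadic intervals. Let $A$ be the event that all members of $\CF$ are accidents. Then $\mu(A)\le2e^{-c_0\beta\|\CF\|}$.
\end{lemma}

\begin{proof}
Put $q=e^{-c_0\beta\|\CF\|}$. Let $T$ be a power of two which is at least twice the span of $\bigcup\CF$. Translations by multiples of $T$ send $\CF$ to pairwise disjoint families of dyadic intervals, and they respect parents.

In a large dyadic interval $\Lambda$, keep the translates of $A$ by multiples of $T$ which depend only on $x_\Lambda$. Their number is $N\sim|\Lambda|/T$. Let $Z$ count those which occur. Writing $2^Z$ as a sum over subsets and using Corollary \ref{cor-family}, we get $\int2^Zd\mu^y_\Lambda\le(1+q)^N$ for $y\in\K$. By Lemma \ref{lem-bord},
$$\int2^Zd\mu\le e^{2\beta b_\Lambda}(1+q)^N.$$
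Jensen's inequality gives $N\mu(A)\log2\le2\beta b_\Lambda+Nq$. We conclude since $b_\Lambda=o(N)$.
\end{proof}

Say that $x$ \emph{follows} $y\in\K$ if
$$\limsup_{n\to\infty}\frac{\#\{|i|\le n:x_i\ne y_i\}}{2n+1}\le\frac1{10R}.$$
In that case, fix $i$ and let $W\ni i$ be a long dyadic interval. Then $\wh W\subset[-2R|W|,2R|W|]$, so Lemma \ref{lem-acc}(i) applies and $w^W=y_W$. Hence $y$ is unique and is a Borel function of $x$. We denote it by $Y(x)$. We also see that
\begin{equation}\label{eq-Y}
\text{if }x_i\ne Y(x)_i,\text{ then }i\text{ lies in an accident of }x.
\end{equation}
The map $Y$ commutes with $\sigma$. It is tail measurable, because it is unaffected by finitely many changes in $x$.

Let $\mu$ be an ergodic invariant Gibbs state and $W$ a dyadic interval with $|W|\ge2$. A site of $W$ where $x$ and $y^W$ differ lies in an accident. By Lemma \ref{lem-invariant}, this has probability at most $\eps$ for each site. Average the laws of $(\sigma^ix,\sigma^iy^W)$ over $i\in W$, and take a limit point as $|W|\to\infty$. We obtain an invariant measure on $\Omega\times\K$, with first marginal $\mu$, under which $x_0\ne y_0$ has probability at most $\eps$. One of its ergodic components has the same two properties. For this component, the ergodic theorem shows that $x$ almost surely follows $y$. Thus $Y$ is defined $\mu$-almost everywhere and $\mu(x_0\ne Y(x)_0)\le\eps$. The non-ergodic case follows by ergodic decomposition.

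Finally, let $\nu$ be a periodic extremal Gibbs state. The average of its shifts is an invariant Gibbs state, so $Y$ is defined $\nu$-almost everywhere. By tail triviality $Y$ is almost surely constant, and its value is a periodic point of $\K$. This proves (b).

\subsection{The tail}

We compare two copies of the system, combining the ideas of \cite{vdB} and \cite{ES}. Let $\mu,\mu'$ be invariant Gibbs states, possibly equal, with $Y_*\mu=Y_*\mu'$. Draw $y$ with this law. Then draw $x$ and $x'$ independently with laws $\mu(\cdot\,|\,Y=y)$ and $\mu'(\cdot\,|\,Y=y)$, which are Gibbs states. Given $(x,x')$, declare each finite set $X$ \emph{closed}, independently, with probability
$$\exp\big(-\beta\,(2\|\Phi_X\|_\infty-\Phi_X(x)-\Phi_X(x'))\big),$$
and \emph{open} otherwise. It is open with probability at most $4\beta\|\Phi_X\|_\infty$.

Let $D=\{i:x_i\ne x'_i\}$. Join two sites of $D$ if they lie in a common open set. For a finite set $F$, let $D_F$ be the union of the components of $D$ which meet $F$.

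\begin{lemma}
Under the assumption of (c), and for large $\beta$, the set $D_F$ is almost surely finite.
\end{lemma}

\begin{proof}
By \eqref{eq-Y}, $D$ is covered by the accidents of $x$ and of $x'$. Join two of these accidents if they intersect or if an open set meets both. It suffices to show that finitely many accidents are connected to one which meets $F$. Each of them is the end of a shortest path $W_0,\dots,W_k$ with $W_0\cap F\ne\emptyset$. Along a shortest path the intervals are distinct, and so are the open sets used.

Given distinct intervals $W_0,\dots,W_k$, there are $2^{k+1}$ ways to assign them to $x$ or $x'$. In each, one copy receives at least half of the total size. By Lemma \ref{lem-invariant}, they are all accidents of $x$ or $x'$ with probability at most
$$2\prod_{j=0}^k2e^{-c_0\beta|W_j|^{1-\alpha}/2}.$$
Given $(x,x')$, each link contributes a factor at most $\sum_{i\in W_{j-1},\,i'\in W_j}t(i,i')$, where
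$$t(i,i')=\mathbf 1_{i=i'}+4\beta\sum_{X\ni i,i'}\|\Phi_X\|_\infty .$$
The sum $t_*=\sum_{i'}t(i,i')$ is $O(\beta)$ by assumption. Summing over $W_k,\dots,W_0$ in turn, the expected number of such paths of length $k$ is at most $2|F|\eps^{k+1}t_*^k$. This is summable in $k$, since $\eps t_*<1$ for large $\beta$.
\end{proof}

Exchange $x$ and $x'$ on $D_F$. We claim that this involution preserves the joint law. It changes neither $D$ nor $D_F$, so we may fix the finite value of $D_F$ and use the Gibbs property in that set. In the joint weight of spins and sets, a closed $X$ has the constant factor $e^{-2\beta\|\Phi_X\|_\infty}$. An open $X$ has a factor which depends only on $\Phi_X(x)+\Phi_X(x')$. If an open $X$ meets $D_F$, then $X\cap D\subset D_F$, so the words $x_X$ and $x'_X$ are simply exchanged. This proves the claim.

The involution exchanges $x_F$ and $x'_F$, and it preserves tail events. So for a function $f$ of $x_F$ and a tail event $A$,
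$$\mathbb E[f(x)\mathbf 1_A(x)]=\mathbb E[f(x')\mathbf 1_A(x)]=\int_A\mu'\big(f\,|\,Y=Y(x)\big)\,d\mu(x).$$
Taking $A=\Omega$ gives $\mu=\mu'$. The identity then says that conditioning $\mu$ on the tail is the same as conditioning it on $Y$. This proves (c) and completes the proof of Theorem \ref{thm-general}. \qed

\section{Technical lemmas}

\subsection{Dissection of legal words}

Let $\theta$ be primitive and aperiodic, and fix an integer $\kappa\ge0$. The \emph{context} of a $k$-tile is the word formed by the types of the $2\kappa+1$ consecutive $k$-tiles centred at it. It determines the contexts of its children.

\begin{lemma}\label{lem-dissect}
Let $0<\alpha<1-\gamma(\theta)$. There is $C$ such that, for all $y,y'\in\K_\theta$ and $n\ge1$, the interval $[0,n)$ can be partitioned into tiles $T_j$ of $y$ and into tiles $T'_j$ of $y'$ as follows. The tiles $T_j$ and $T'_j$ have the same level, they have the same context if this level is positive, and $\sum_j|T_j|^{1-\alpha}\le Cn^{1-\alpha}$.

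In particular $\K_\theta$ is $(\alpha,G)$-dissectible for the trivial group $G$.
\end{lemma}

\begin{proof}
Fix $\gamma'\in(\gamma,1-\alpha)$. We use the classical discrepancy bound \cite{Ad}: a given word $v$ occurs $f_v|w|+O(|w|^{\gamma'})$ times in a legal word $w$, where $f_v$ is its frequency. We recall the reason. The vector $N_k$ of the numbers of occurrences of $v$ in the words $\theta^k(a)$ satisfies $N_{k+1}=M_\theta N_k+O(1)$, where $M_\theta$ is the matrix of $\theta$. So $N_k$ is a fixed multiple of $\lambda^k$ times the Perron vector, up to $O(\lambda^{\gamma'k})$. The same is true of the vector of lengths. Finally, $w$ is a concatenation of tiles with a bounded number at each level.

Let $k$ satisfy $\lambda^k\le Bn$; tiles of higher level do not fit in $[0,n)$. Put $e_k=(n/\lambda^k)^{\gamma'}$. The $k$-tiles of $y$ inside $[0,n)$ spell a legal word of some length $N\le Bn/\lambda^k$, and they cover $n-O(\lambda^k)$ sites. The discrepancy bound for letters gives
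$$N=\frac{n}{\sum_af_a|\theta^k(a)|}+O(e_k),$$
and the same holds for $y'$. Now apply the bound to words of length $2\kappa+1$. For each context, the numbers of $k$-tiles of $y$ and of $y'$ in $[0,n)$ with this context differ by $O(e_k)$.

We go down from the highest level. At level $k$, consider the $k$-tiles in $[0,n)$ which are not inside a tile already matched. Match as many as possible between $y$ and $y'$, with equal contexts. Tiles matched earlier contain equally many $k$-tiles of each context on both sides. Hence only $O(e_k)$ tiles are left unmatched at level $k$.

The tiles considered at level $k$ are the children of those left at level $k+1$, together with a bounded number at the two ends. So there are $O(e_k)$ of them. After level $0$, match the remaining single sites arbitrarily. Then
$$\sum_j|T_j|^{1-\alpha}\le C\sum_{\lambda^k\le Bn}(n/\lambda^k)^{\gamma'}\lambda^{k(1-\alpha)}\le C'n^{1-\alpha}.\qedhere$$
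\end{proof}

\subsection{The Peierls condition for the four-spin chain}

We must show that tests on a few spins detect the distance to the Thue--Morse language. Formula \eqref{eq-product} presents a legal word as an array whose rows and columns are legal. The argument resembles the testing of product codes \cite{BS}. The first two terms of \eqref{eq-checks} control each row, and the third ties the rows together.

\begin{proposition}\label{prop-tm}
For $0<\alpha<1$, the interaction $\Phi^\alpha$ satisfies the Peierls condition for $\TM$.
\end{proposition}

\begin{proof}
Let $x$ differ from $y\in\TM$ at finitely many sites. Put
$$n_k=\sum_i\varphi_k(\sigma^ix),\qquad D_k=\sum_{|W|=2^k}d_{\wh W}(x).$$
Then $H(x|y)=\sum_k2^{-\alpha k}n_k$ and $\CE^*(x)=\sum_k2^{-\alpha k}D_k$. The last sum is finite, since $D_k$ is bounded. Here $R=36$, and we set $\delta=1/(12R+6)$.

Fix $s\ge1$. Let $L=(2R+1)2^s+R+5$, and let $L'$ be given by Lemma \ref{lem-tm-rules}. Let $\ell=2^k$ and $I=\wh W$, where $W$ is dyadic of length $2^s\ell$. Below, $J$ runs over the dyadic intervals of length $\ell$ in $I$. Let $\nu$ be the sum of $\varphi_j(\sigma^ix)$ over $k\le j\le k+L'$ and $\dist(i,I)\le(L'+1)\ell$. We claim that
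\begin{equation}\label{eq-local}
d_I(x)\le\delta^{-1}\sum_Jd_{\wh J}(x)+C_s\,\nu,
\end{equation}
where $C_s$ depends only on $s$. What matters is that $\delta$ does not depend on $s$.

Since $d_I(x)\le|I|$, the claim is clear if $\nu\ge\delta\ell$, or if $d_{\wh J}(x)\ge\delta\ell$ for every $J$. So assume that $\nu<\delta\ell$ and that $d_{\wh{J_0}}(x)<\delta\ell$ for some $J_0$. Write $y^{J_0}$ in the form \eqref{eq-product}, with $b\in J_0$. For $0\le r<\ell$, the \emph{row} $r$ is the sequence
$$x^r_t=x_{b+r+t\ell}.$$
Call it \emph{good} if it is legal on $[-L,L]$ and $x^r_t=\tau_rv_t$ for $0\le t\le4$.

\emph{Most rows are good.} A row which is not legal on $[-L,L]$ violates \eqref{eq-rules} at some level $j\le L'$ and some position $|t|\le L'$. This is a violation for $x$ at level $k+j$, at a site of that row, and it contributes $1$ to $\nu$. So fewer than $\delta\ell$ rows fail the first requirement. Fewer than $\delta\ell$ rows fail the second, by the choice of $J_0$.

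\emph{Most good rows have the same doubles.} Write $u(r,t)=u^k_{b+r+t\ell}$. It equals $1$ when $t$ is a double of the row $r$. The word $v_0\dots v_4$ contains a double $t_0$. So in every good row, $u(r,t)=0$ whenever $t-t_0$ is odd and $-L\le t<L$.

Say that two good rows $r<r'$ \emph{disagree} if $u(r,t)\ne u(r',t)$ for some $|t|\le L-2$. Then $t-t_0$ is even. If $u(r,t)=1$, put
$$i=b+r'+(t-1)\ell,\qquad h=\ell-(r'-r).$$
If $u(r,t)=0$, put
$$i=b+r+t\ell,\qquad h=r'-r.$$
In both cases $0<h<\ell$ and $(u^k_i,u^k_{i+h},u^k_{i+\ell})=(0,1,0)$. This contributes $1/\ell$ to $\nu$, through the last term of \eqref{eq-checks}. The pair $(i,h)$ determines $\{r,r'\}$, so fewer than $\delta\ell^2$ pairs disagree. There are at least $\ell/2$ good rows. Hence some good row $r_0$ disagrees with at most $4\delta\ell$ others.

\emph{One legal word fits everywhere.} For all but at most $6\delta\ell$ values of $r$, we now have
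$$x^r_t=\tau_r\,\tau_{r_0}x^{r_0}_t\qquad(|t|\le L-2),$$
because the two sides agree at $t=0$ and have the same doubles. The word $(\tau_{r_0}x^{r_0}_t)_{|t|\le L}$ is legal. By \eqref{eq-product}, the right-hand side is therefore the restriction of a point $y'\in\TM$.

By the choice of $L$, the sites with $|t|\le L-2$ cover every $\wh J$. Each $\wh J$ contains $2R+1$ sites of each row. So $x$ and $y'$ differ at no more than $6\delta(2R+1)\ell=\ell$ sites of $\wh J$. By Lemma \ref{lem-acc}(i), $y^J=y'$ on $J$. Thus $x$ and $y'$ differ at no more than $d_{\wh J}(x)$ sites of $J$. Summing over $J$ proves \eqref{eq-local}.

Now sum \eqref{eq-local} over $W$. Each $J$ lies in $2R+1$ of the intervals $\wh W$, so
$$D_{k+s}\le\frac{2R+1}\delta\,D_k+C'_s\sum_{j=k}^{k+L'}n_j .$$
For $m<s$, Lemma \ref{lem-tm-rules} gives directly $D_m\le C'_s\sum_{j\le L'}n_j$, after increasing $C'_s$. Indeed, a forbidden word of bounded length has a violation of \eqref{eq-rules} at bounded distance.

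Choose $s$ with $2^{-\alpha s}(2R+1)/\delta\le\frac12$. Multiplying by the weights and summing, we obtain
$$\CE^*(x)\le\tfrac12\CE^*(x)+C\,H(x|y).$$
We conclude with \eqref{eq-dyadic}.
\end{proof}

\section{Proof of Theorem \ref{thm-tm}}

The subshift $\TM$ has linear complexity. It is error-correcting by Lemma \ref{lem-tm-ec}. Since $\gamma=0$, Lemma \ref{lem-dissect} shows that it is dissectible, with $G$ trivial, for every $\alpha\in(0,1)$.

The terms of level $k$ in \eqref{eq-model} involve at most five sites and have span at most $2^{k+2}+1$. Those which contain a given site have total weight $O(2^{-\alpha k})$. Hence $\|\Phi^\alpha\|_\alpha$ and $\sum_{X\ni0}|X|\,\|\Phi^\alpha_X\|_\infty$ are finite. The Peierls condition holds by Proposition \ref{prop-tm}. By \eqref{eq-open}, it also holds for $\Phi^\alpha+\Psi$, with half the constant, when $\|\Psi\|_\alpha$ is small.

So Theorem \ref{thm-general} applies with uniform constants. It gives the first two assertions, because $\TM$ is uniquely ergodic and has no periodic point.

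For the third, let $Q$ be the orthogonal projection of $L^2(\mu_\beta)$ onto the singular continuous subspace of the shift. The function $Y_0=Y(x)_0$ has the Thue--Morse spectral measure, which is purely singular continuous \cite{Qu}. Thus $QY_0=Y_0$, and
$$\|Qx_0\|^2=1-\|(1-Q)(x_0-Y_0)\|^2\ge1-4\mu_\beta(x_0\ne Y_0)\ge1-4e^{-c\beta}.$$
The case $\alpha>1$ was treated after Lemma \ref{lem-bord}. \qed

\begin{remark}\label{rem-border}
At $\alpha=1$, reversing all the spins of a $k$-tile costs a bounded energy in \eqref{eq-model}, uniformly in $k$. Indeed, all factors of length at most $2^k$ remain legal. This differs from the inverse-square ferromagnet, where a droplet of length $n$ has energy of order $\log n$. We do not know whether some summable interaction with $\|\Phi\|_1<\infty$ has Thue--Morse order.
\end{remark}

\section{Other substitutions: proof of Theorem \ref{thm-subst}}

We first extend $\K_\theta$ to an error-correcting subshift. Then we construct an interaction for it.

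\subsection{An error-correcting extension}

Replace $\theta$ by a power so that $\lambda\ge8B^2$. This changes none of $\K_\theta$, $B$ and $\gamma$. Take $\rho$ as in Section \ref{sec-tiles}. Choose $\kappa\ge8B(\rho+B)\lambda$ so large that no constant word of length $2\kappa+2$ is legal. Adjacent tiles then have different contexts.

Let $G$ be the vector space over $\Z/3\Z$ which has the contexts as a basis. Let $e(T)\in G$ be the context of the tile $T$. A \emph{marking} of $y\in\K_\theta$ assigns to each tile $T$, of every level, an element $g(T)\in G$ such that
$$g(T)=g(\text{parent of }T)+e(T).$$
Markings exist: choose the values freely at level $k$, and take a limit as $k\to\infty$. Let $\K'\subset(\CA\times G)^\Z$ be the set of sequences $(y_i,g(\{i\}))_i$ obtained from all $y$ and all markings. By compactness it is a subshift. It projects onto $\K_\theta$, and it is preserved by the action of $G$ on the second coordinate. Contexts are the collared tiles of \cite{AP}. The marks spread the information in each collar over the whole tile.

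Two tiles with the same level and context carry the same marked word, up to adding a constant of $G$. So $\K'$ is $(\alpha,G)$-dissectible by Lemma \ref{lem-dissect}. A word of length $n$ lies in two adjacent tiles of length comparable to $n$, so $\K'$ has linear complexity.

\begin{lemma}
The subshift $\K'$ is error-correcting.
\end{lemma}

\begin{proof}
Consider marked points $(y,g)$ and $(y',g')$. A $k$-tile of $y$ is \emph{shared} if it is also a $k$-tile of $y'$, with the same context. The descendants of a shared tile are shared, so $g-g'$ is constant on it and on all its descendants. We also have two implications for a $k$-tile $T$ of $y$.
\begin{enumerate}
\item[(1)] If $T$ is shared, then $y=y'$ within distance $\kappa\lambda^k/B$ of $T$.
\item[(2)] If $y=y'$ within distance $2B\kappa\lambda^k$ of $T$, then $T$ is shared.
\end{enumerate}

Suppose that $y=y'$ on an interval $J$ with $|J|\ge2\kappa\lambda/B$, and that $y_b\ne y'_b$ at a site $b$ adjacent to $J$. We claim that the marks differ at $|J|/(2\kappa\lambda)$ or more sites of $J$.

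Take the largest $k\ge1$ such that $\Delta=\kappa\lambda^k/B$ is at most $|J|/2$. Let $T$ be the $(k+1)$-tile of $y$ containing the site of $J$ at distance $\lceil\Delta/2\rceil$ from $b$. By the choice of $\kappa$, both $|T|$ and $\rho\lambda^{k+1}$ are at most $\Delta/8$. So every site of $T$ is at distance less than $\Delta$ from $b$, and $y=y'$ within distance $\Delta/4$ of $T$. It follows that $T$ is a tile of $y'$ with the same type. Its children are not shared, by (1). Its grandchildren are shared, by (2), because $2B\kappa\lambda^{k-1}\le\Delta/4$.

Let $T_1,T_2$ be adjacent children of $T$, and let $e'$ denote contexts in $y'$. On the sites of $T_j$, the difference $g-g'$ is the constant
$$g(T)-g'(T)+e(T_j)-e'(T_j).$$
The vector $e(T_j)-e'(T_j)$ is a non-zero difference of two basis vectors. In characteristic three it determines $e(T_j)$. Since $e(T_1)\ne e(T_2)$, the two constants differ, and one of them is not zero. This gives at least $\lambda^k/B\ge|J|/(2\kappa\lambda)$ sites and proves the claim.

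Now assume that the two points of $\K'$ differ at $0$. We may assume $n\ge3B\kappa$. Suppose first that $y\ne y'$ somewhere in $[-n,n]$. Split $[-n,n]$ into the sites where they differ and the maximal intervals where they agree. The claim applies to the long intervals, and each short interval is adjacent to a difference. So a fixed proportion of the sites are differences.

Suppose next that $y=y'$ on $[-n,n]$. Take the largest $k$ with $3B\kappa\lambda^k\le n$. By (2), the $k$-tile containing $0$ is shared. On its sites $g-g'$ is a non-zero constant, and its length is comparable to $n$.
\end{proof}

\subsection{The interaction}

From now on, $d_I$, $\CE$ and accidents refer to $\K'$. If $\K_\theta$ is already error-correcting, we take $\K'=\K_\theta$ and $G$ trivial.

The functional $\CE$ is the Hamiltonian of a $G$-invariant interaction with finite norm $\|\cdot\|_\alpha$. This interaction is not absolutely summable, so we replace each $d_I$ by a sampled version. For an interval $I$, let $i_1,\dots,i_q$ be independent uniform sites of $I$, where $q=\lceil Q\log(2|I|)\rceil$ and $Q$ is a large constant. Put
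$$s_I(x)=\mathbb E\Big[\min_{y\in\K'}\frac1q\#\{j:x_{i_j}\ne y_{i_j}\}\Big],\qquad H=\sum_I|I|^{-1-\alpha}s_I .$$
Expanding the expectation defines a $G$-invariant interaction $\Phi\ge0$, indexed by the sets $X=\{i_1,\dots,i_q\}$, which vanishes on $\K'$. A given site of $I$ is sampled $q/|I|$ times on average. Each time, it changes the bracket by at most $1/q$. Hence
\begin{gather*}
\|\Phi\|_\alpha<\infty,\\
\sum_{X\ni0,\ \spn X\ge r}\|\Phi_X\|_\infty\le\sum_{n\ge r}n^{-1-\alpha}\lceil Q\log2n\rceil=O(r^{-\alpha}\log(2r)).
\end{gather*}

We check the Peierls condition. Put $\delta=1/(4R+4)$, and suppose that $d_I(x)\ge\delta|I|$. For each legal word on $I$, Hoeffding's inequality shows that the sampled proportion of differences is below $\delta/2$ with probability at most $e^{-\delta^2q/2}$. If $Q$ is large, then $p(|I|)e^{-\delta^2q/2}\le\frac12$ for all $I$. Therefore $s_I(x)\ge\delta/4$.

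Let $x$ be a finite perturbation of $y\in\K'$, and let $W$ be an accident of $x$. Extend $\wh{W^+}$ by fewer than $|W|$ sites on each side. This gives $|W|^2$ intervals $I$, and each satisfies $d_I(x)\ge|W|\ge\delta|I|$ by Lemma \ref{lem-acc}(ii). Each interval arises from a bounded number of $W$. Hence $H(x|y)\ge c\|S(x)\|$. On the other hand, the first inequality of \eqref{eq-open}, applied to the interaction which defines $\CE$, gives $\CE(x)\le C\|S(x)\|$. So the Peierls condition holds.

Theorem \ref{thm-general} thus applies to $\K'$ and $\Phi$, and $\K'$ has no periodic point. Projecting on the first coordinate gives the statements about Gibbs states. To remove the logarithm from the decay, carry out the construction with an exponent slightly larger than $\alpha$ and still below $1-\gamma(\theta)$. \qed

\end{document}
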